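\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dM}{\partial_M\Omega}
\newcommand{\eps}{\varepsilon}

\title[Exponential Bounds for Schr\"odinger Operators]
{Exponential Bounds for Positive Solutions of Schr\"odinger Equations: the Critical Case and the Exact Class of Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frazier and Verbitsky estimated the minimal solution of $-\triangle u=\omega u$, $u|_{\partial\Omega}=f$, in a bounded uniform domain by exponentials of the first term of a Neumann series. Their upper bound requires the form bound of the measure $\omega$ to be less than $1$, and has an unspecified constant in the exponent.

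We replace that constant by the weight $1+A\lambda(1-\lambda)^{-\gamma}$, where $\lambda(x)<1$ is a form bound which may vary from point to point. Such a function exists whenever there is a positive solution, so the estimate extends to the critical case. For a class of potentials which includes those of square Dini type, we obtain a condition for existence that is both necessary and sufficient.

We also determine all domains in which the upper bound is valid. They are exactly those whose Green's function is quasi-metrically modifiable. In particular, the bound fails in some John domains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Omega\subseteq\R^n$ ($n\ge2$) is a domain, possibly unbounded, which has a Green's function $G$, and $\omega\ge0$ is a locally finite Borel measure in $\Omega$. Fix $x_0\in\Omega$. Let $\dM$ be the Martin boundary, and let $M(x,z)=\lim_{y\to z}G(x,y)/G(x_0,y)$ be Martin's kernel. Each positive harmonic function has a Martin representation $h=\int M(\cdot,z)\,d\mu_h(z)$, and $dH^x=M(x,\cdot)\,d\mu_1$ is harmonic measure. In a bounded uniform domain, $\dM=\partial\Omega$ and $H^x$ has its usual meaning (\cite{Aik}; \cite{FV}, \S2).

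We study the problem
\begin{equation}\label{bvp}
\left\{\begin{aligned}
-\triangle u&=\omega u&&\text{in }\Omega,\quad u\ge0,\\
u&=f&&\text{on }\dM.
\end{aligned}\right.
\end{equation}
Put $T\varphi=T_\omega\varphi=G(\varphi\,\omega)$. By a solution we mean a superharmonic function $u\ge0$ such that
\begin{equation}\label{inteq}
u=Tu+h\quad\text{everywhere in }\Omega,
\end{equation}
where $h(x)=\int f\,dH^x$, that is, $d\mu_h=f\,dH^{x_0}$. More generally, we allow any positive harmonic $h$ in \eqref{inteq}. Set
\[
\mathcal M(\cdot,z)=\sum_{j=0}^\infty T^jM(\cdot,z),\qquad
u_h=\sum_{j=0}^\infty T^jh=\int_{\dM}\mathcal M(\cdot,z)\,d\mu_h(z).
\]
A solution exists if and only if $u_h\not\equiv+\infty$, and then $u_h$ is the smallest one. In the case of \eqref{bvp} we write $u_f$ for $u_h$. The norm $\|T\|$ on $L^2(\omega)$ is the least $\beta$ such that $\int\varphi^2d\omega\le\beta\int|\nabla\varphi|^2dx$ for all $\varphi\in C_0^\infty(\Omega)$.

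Write
\[
V_\omega(x,z)=\int_\Omega G(x,y)\frac{M(y,z)}{M(x,z)}\,d\omega(y),\qquad
M^*\mu(z)=\int_\Omega M(y,z)\,d\mu(y).
\]
For bounded uniform domains and $\|T\|<1$, Frazier and Verbitsky (\cite{FV}, Theorem 1.1) proved that
\begin{equation}\label{FVbound}
u_f(x)\le\int_{\dM}e^{C\,V_\omega(x,z)}f(z)\,dH^x(z),\qquad x\in\Omega,
\end{equation}
with $C=C(\Omega,\|T\|)$. They also showed that the reverse inequality holds with $C=1$, and that existence forces $\|T\|\le1$. Their Theorem 1.2 gives a sufficient condition and a necessary condition for existence, which differ in the same two respects: $C$ against $1$, and $\|T\|<1$ against $\|T\|\le1$. Smooth domains had been treated in \cite{FV2}. The upper bounds rest on a theorem of Frazier, Nazarov and Verbitsky \cite{FNV} on quasi-metric kernels.

We improve these results with respect to the constant, the range of $\omega$, and the domain. Two definitions are needed. We call $\Omega$ a \emph{Ptolemy domain}, with constant $\kappa\ge1$, if
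\begin{equation}\label{ptolemy}
\min\{G(x,y)G(w,v),\ G(y,w)G(x,v)\}\le\kappa\,G(x,w)G(y,v)
\end{equation}
for all distinct $x,y,w,v\in\Omega$. This is another way of saying that $G$ is quasi-metrically modifiable in the sense of \cite{FNV}; see Lemma \ref{quasi}. For $n\ge3$, bounded uniform domains \cite{Han1} and bounded inner uniform domains \cite{GS} are Ptolemy domains. So is the disc, and hence, by conformal invariance, every simply connected proper subdomain of the plane.

We call a Borel function $\lambda:\Omega\to(0,1)$ a \emph{local form bound} for $\omega$ if
\begin{equation}\label{lfb}
\int_\Omega\varphi^2\,\frac{d\omega}{\lambda}\le\int_\Omega|\nabla\varphi|^2dx,\qquad\varphi\in C_0^\infty(\Omega),
\end{equation}
that is, $\|T_{\omega/\lambda}\|\le1$. A constant $\lambda$ can be used exactly when $\|T\|<1$. We allow $\sup\lambda=1$.

\begin{Thm}\label{pointwise}
Let $\Omega$ be a Ptolemy domain with constant $\kappa$, and let $h$ be a positive harmonic function in $\Omega$.

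(A) There are $A,\gamma>0$, depending only on $\kappa$, such that the function
\begin{equation}\label{Psi}
\Psi(\lambda)=1+\frac{A\lambda}{(1-\lambda)^\gamma}
\end{equation}
has the following property. If $\lambda$ is a local form bound for $\omega$, then
\begin{equation}\label{bilateral}
M(x,z)\,e^{V_\omega(x,z)}\le\mathcal M(x,z)\le M(x,z)\,e^{V_{\Psi(\lambda)\omega}(x,z)}
\end{equation}
for all $(x,z)\in\Omega\times\dM$. Consequently, for all $x\in\Omega$,
\begin{equation}\label{upper}
u_h(x)\le\int_{\dM}e^{\int_\Omega G(x,y)\frac{M(y,z)}{M(x,z)}\Psi(\lambda(y))\,d\omega(y)}M(x,z)\,d\mu_h(z).
\end{equation}

(B) If \eqref{inteq} has a solution $u$, then $\omega$ has a local form bound, and
\[
u(x)\ge\int_{\dM}e^{V_\omega(x,z)}M(x,z)\,d\mu_h(z),\qquad x\in\Omega.
\]
\end{Thm}

The lower bounds are known (\cite{GV}, \cite{FV}); the upper bounds are the new part. For $\lambda\equiv\|T\|\in(0,1)$ we recover \eqref{FVbound}, now with a constant $C=1+O(\|T\|)$ as $\|T\|\to0$.

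Next we turn to existence. Fix a ball $B$ centered at $x_0$ with $\overline B\subset\Omega$, and put
\[
m(y)=\frac1{|B|}\int_BG(x,y)\,dx.
\]
This function equals $G(x_0,\cdot)$ outside $B$, and is comparable to the weight $\min(1,G(x_0,\cdot))$ used in \cite{FV}.

\begin{Thm}\label{existence}
Let $\Omega$, $h$ and $\Psi$ be as in Theorem \ref{pointwise}.

(A) If $\omega$ has a local form bound $\lambda$ such that
\begin{equation}\label{suff}
\int_{\dM}e^{M^*(m\Psi(\lambda)\omega)}\,d\mu_h<\infty,
\end{equation}
then \eqref{inteq} has a solution.

(B) If \eqref{inteq} has a solution, then $\omega$ has a local form bound, and
\begin{equation}\label{nec}
\int_{\dM}e^{M^*(m\omega)}\,d\mu_h<\infty.
\end{equation}
\end{Thm}

Since $\Psi(\lambda)=1+O(\lambda)$ for small $\lambda$, the two conditions merge if $\lambda$ decays fast enough at the boundary.

\begin{Cor}\label{exact}
Let $\Omega$ be a Ptolemy domain, and suppose $\|T\|<1$.

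(A) Suppose there is a Borel function $\eta:\Omega\to(0,\infty)$ such that $\|T_{\omega/\eta}\|\le1$ and $M^*(m\eta\omega)$ is bounded. Then \eqref{inteq} has a solution if and only if \eqref{nec} holds.

(B) Suppose $\inf_E\|T_{\chi_{\Omega\setminus E}\,\omega}\|=0$, the infimum being over compact sets $E\subset\Omega$. (This holds if $T$ is compact.) If $\int e^{CM^*(m\omega)}d\mu_h<\infty$ for some $C>1$, then \eqref{inteq} has a solution.
\end{Cor}

Our last theorem shows that the hypothesis on $\Omega$ in Theorem \ref{pointwise} cannot be weakened at all. It is needed even for small potentials, and even if one only wants to control the second term of the Neumann series by the first.

\begin{Thm}\label{domains}
For any domain $\Omega\subseteq\R^n$ with a Green's function, the following are equivalent.

(a) $\Omega$ is a Ptolemy domain.

(b) There are $A,\gamma>0$ such that \eqref{bilateral} holds for every $\omega$ and every local form bound $\lambda$ for $\omega$.

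(c) There are $\beta\in(0,1)$ and $C>0$ such that \eqref{FVbound} holds for every Borel $f\ge0$ and every $\omega$ with $\|T\|\le\beta$.

(d) There are a positive harmonic function $h$ and a constant $K\ge1$ such that
\begin{equation}\label{second}
Th(x)\le h(x)\quad\Longrightarrow\quad T^2h(x)\le K\,h(x)
\end{equation}
for each $x\in\Omega$ and each $d\omega=q\,dx$ with $\|T\|\le1$, where $q\ge0$ is bounded and has compact support in $\Omega$.

For every $n\ge3$ there is a bounded John domain in $\R^n$ in which these statements fail.
\end{Thm}

\noindent{\bf Remarks.}
1. Any function $\Psi$ for which \eqref{bilateral} holds satisfies $\Psi(\lambda)\ge1+\lambda/(1-\lambda)$. Indeed, let $h=M(\cdot,z)$, let $G\xi$ be the balayage of $h$ on a small closed ball not containing $x$, and let $\omega=\lambda\xi/h$ with $\lambda$ constant. Then $\|T\|=\lambda$ and $T^jh=\lambda^jG\xi$ for $j\ge1$, so $\mathcal M/M=1+V_\omega/(1-\lambda)$ at $(x,z)$. Moreover $V_\omega(x,z)\to0$ as the ball shrinks. Thus the order of $\Psi-1$ at $0$ is optimal, and a power singularity at $1$ is unavoidable. We do not determine the best $\gamma$.

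2. For a simple critical example, let $n\ge3$, $r<1$, $\overline{B(0,r)}\subset\Omega$, and
\[
d\omega=(1-|x|^\eps)\,\frac{(n-2)^2}{4|x|^2}\,\chi_{B(0,r)}\,dx.
\]
Here $\|T\|=1$. By Hardy's inequality we may take $\lambda=1-|x|^\eps$ for $0<|x|<r$. If $0<\eps\gamma<n-2$, then $\Psi(\lambda)\omega$ is a finite measure, and the upper bound in \eqref{bilateral} is finite for all $x\ne0$.

3. Let $\Omega$ be a bounded $C^{1,1}$ domain and $\delta(y)=\operatorname{dist}(y,\partial\Omega)$. Suppose $\|T\|<1$ and $d\omega\le\eps(\delta)\delta^{-2}dx$, where $\eps(\cdot)$ is positive and nondecreasing, and $\int_0^1\eps(t)^2\,dt/t<\infty$. By Hardy's inequality, $\|T_{\omega/\eta}\|\le1$ for $\eta=C\eps(\delta)$. Since $m\approx\delta$ and $M(y,z)\approx\delta(y)|y-z|^{-n}$,
\[
M^*(m\eta\omega)(z)\le C\int_\Omega\frac{\eps(|y-z|)^2}{|y-z|^n}\,dy\le C'.
\]
Hence \eqref{bvp} is solvable if and only if $\int e^{M^*(m\omega)}f\,dH^{x_0}<\infty$. For such potentials $M^*(m\omega)$ need not be bounded, or even finite.

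4. Theorem \ref{domains} concerns the pointwise bound. We do not claim that \eqref{ptolemy} is necessary for the existence criterion in Theorem \ref{existence}.

5. The proof of Theorem \ref{pointwise} refines the method of \cite{FNV}, where chains of points are cut into ordered blocks. The new features are that the cost of a cut depends on the position, and that this cost is exactly $1$ where $\lambda$ is small. The latter requires H\"older continuity of the modified Green's function, which is known to follow from the quasi-metric property in related settings (see \cite{Han2}). In \S\ref{sec2} we derive it from \eqref{second} alone, and then deduce the quasi-metric property. This is the main step in the proof of Theorem \ref{domains}.

\section{Oscillation estimates}\label{sec2}

In this section $\Omega$ is any domain with a Green's function. Fix a positive harmonic function $h$, and put
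\begin{equation}\label{gdef}
g(x,y)=g_x(y)=\frac{G(x,y)}{h(x)h(y)},\qquad d\nu=h^2\,d\omega.
\end{equation}
The operator $\varphi\mapsto h^{-1}T(h\varphi)$ has kernel $g$ with respect to $\nu$, and its norm on $L^2(\nu)$ is $\|T\|$. The quasi-metric property of $g$ will be used in the form
\begin{equation}\label{qm}
\min\{g(x,y),g(y,w)\}\le\kappa\,g(x,w),\qquad x,y,w\in\Omega.
\end{equation}
The first two parts of the next lemma are well known; compare \cite{FNV}, Lemma 2.2, and \cite{FV}, Lemma 2.4.

\begin{Lemma}\label{quasi}
(i) If \eqref{ptolemy} holds, then \eqref{qm} holds for $h=M(\cdot,z)$, for every $z\in\dM$.

(ii) If \eqref{qm} holds for some $h$, then \eqref{ptolemy} holds with constant $\kappa^2$.

(iii) If \eqref{qm} holds and $\|T\|\le1$, then \eqref{second} holds with $K=2\kappa$.
\end{Lemma}

\begin{proof}
For (i), divide \eqref{ptolemy} by $G(x_0,v)$ and let $v\to z$.

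Inequality \eqref{ptolemy} is unchanged if $G$ is replaced by $g$, or if $x,y,w,v$ are permuted cyclically. So in (ii) we may assume that $g(x,y)$ is the largest of $g(x,y)$, $g(y,w)$, $g(w,v)$, $g(v,x)$. Then \eqref{qm} gives $g(y,w)\le\kappa g(x,w)$ and $g(x,v)\le\kappa g(y,v)$, and we multiply these inequalities.

For (iii), suppose $Th(x)/h(x)=\int g_x\,d\nu\le1$. We have
\[
\frac{T^2h(x)}{h(x)}=\iint g_x(y)\,g(y,w)\,d\nu(y)\,d\nu(w).
\]
Where $g_x(y)>\kappa g_x(w)$, \eqref{qm} gives $g(y,w)\le\kappa g_x(w)$, so this region contributes at most $\kappa$. Elsewhere $g_x(y)\le(\kappa g_x(y)g_x(w))^{1/2}$, and the contribution is at most $\kappa^{1/2}\|T\|\int g_x\,d\nu\le\kappa$.
\end{proof}

A function $\varphi$ is called $h$-harmonic if $h\varphi$ is harmonic.

\begin{Thm}\label{osc}
Suppose that $h$ and $K$ satisfy condition (d) of Theorem \ref{domains}.

(A) There are $C_0\ge1$ and $\alpha>0$, depending only on $K$, with the following property. If $y\in\Omega$, $t>0$, and $\varphi$ is $h$-harmonic with $|\varphi|\le1$ in $\{g_y>t\}$, then
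\begin{equation}\label{oscineq}
|\varphi(p)-\varphi(y)|\le C_0\Big(\frac t{g(y,p)}\Big)^\alpha,\qquad p\in\{g_y>t\}.
\end{equation}

(B) Inequality \eqref{qm} holds, with $\kappa$ depending only on $K$.
\end{Thm}

We use Doob's $h$-process $X$, that is, the diffusion in $\Omega$ with generator $L=\triangle+2\nabla\log h\cdot\nabla$ (see \cite{Doob}). Let $\zeta$ be its lifetime, and $\PP_p$ its law when started at $p$. If $d\omega=q\,dx$ and $I=\int_0^\zeta q(X_s)\,ds$, then by the Markov property
\begin{equation}\label{moments}
\E_pI=\frac{Th(p)}{h(p)},\qquad\E_pI^2=\frac{2\,T^2h(p)}{h(p)}.
\end{equation}
By monotone convergence, \eqref{second} extends to all locally integrable $q\ge0$ with $\|T\|\le1$.

Fix $y\in\Omega$ and put $\ell=\log g_y$. By the maximum principle, $g_y$ is bounded outside each neighborhood of $y$. The process does not visit $y$ at positive times. Since $G(y,\cdot)$ is a potential, $g_y(X_s)\to0$ almost surely as $s\uparrow\zeta$. Therefore
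\[
\tau_r=\inf\{s:\ell(X_s)\le r\}<\zeta\quad\text{a.s.},\qquad r\in\R.
\]

Off $y$ we have $L\ell=-|\nabla\ell|^2$. For $p\ne y$, It\^o's formula and a time change give
\begin{equation}\label{timechange}
\ell(X_s)=\ell(p)+Z(a_s),\qquad a_s=\int_0^s|\nabla\ell(X_{s'})|^2\,ds',
\end{equation}
where $(Z(t)+t)/\sqrt2$ is a standard one-dimensional Brownian motion. By Wald's identities, the first passage time of $Z$ to $-R$ has mean $R$ and variance $2R$. The expected time that $Z$ spends in $[0,\infty)$ is $\int_0^\infty\PP(Z(t)\ge0)\,dt=1$.

We also need a Hardy weight of the type studied in \cite{DFP}. The function $\psi=(h\,G(y,\cdot))^{1/2}$ is superharmonic in $\Omega$, and $-\triangle\psi=\frac14|\nabla\ell|^2\psi$ off $y$. Hence $G(|\nabla\ell|^2\psi\,dx)\le4\psi$, and Schur's test gives
\begin{equation}\label{hardy}
\|T_{q\,dx}\|\le4\qquad\text{whenever }0\le q\le|\nabla\ell|^2.
\end{equation}

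The next lemma is an isoperimetric inequality for the process. The idea is that a set which is seldom entered, but which retains the path for a long time, would carry a potential violating \eqref{second}.

\begin{Lemma}\label{crossing}
Under the hypothesis of Theorem \ref{osc}, put $R=1000K$. Let $r\in\R$, and let $O\subseteq\Omega$ be open. Let $\mathcal C$ be the event that $X$ visits both $O$ and $\Omega\setminus O$ during $[\tau_{r+R},\tau_r]$, and put $\pi(p)=\PP_p(X_{\tau_{r+R}}\in O)$. Then
\[
\PP_p(\mathcal C)\ge\frac1{2R}\min\{\pi(p),1-\pi(p)\}
\]
for all $p\ne y$ with $\ell(p)\ge r+R$.
\end{Lemma}

\begin{proof}
Write $\tau'=\tau_{r+R}$ and $\tau=\tau_r$. We first show that
\begin{equation}\label{special}
\pi(p)=\frac1R\quad\Longrightarrow\quad\PP_p(\mathcal C)\ge\frac1{2R}.
\end{equation}
Suppose instead that $\pi(p)=1/R$ and $\PP_p(\mathcal C)<1/(2R)$. Let
\[
q=|\nabla\ell|^2\chi_{O\cap\{r<\ell<r+R\}},\qquad I=\int_0^\zeta q(X_s)\,ds,
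\]
and put
\[
\Lambda=a_\tau-a_{\tau'},\quad
\Lambda'=\int_{\tau'}^\zeta\chi_{\{\ell(X_s)\ge r+R\}}\,da_s,\quad
\Lambda''=\int_\tau^\zeta\chi_{\{\ell(X_s)\ge r\}}\,da_s.
\]
Condition on the path up to time $\tau'$. By \eqref{timechange} and the strong Markov property, $\Lambda$ then has mean $R$ and variance $2R$, while $\Lambda'$ and $\Lambda''$ have mean $1$.

The event $\mathcal E=\{X_{\tau'}\in O\}\cup\mathcal C$ has probability at most $3/(2R)$, and $I\le\Lambda\chi_{\mathcal E}+\Lambda''$. By the Cauchy--Schwarz inequality,
\[
\E_pI\le R\,\PP_p(\mathcal E)+\big(2R\,\PP_p(\mathcal E)\big)^{1/2}+1<5.
\]
In view of \eqref{moments} and \eqref{hardy}, we may apply \eqref{second} to $q/5$. This gives $\E_pI^2\le50K$.

On the other hand, $I\ge\Lambda-\Lambda'$ on $\{X_{\tau'}\in O\}\setminus\mathcal C$. Given the path up to $\tau'$, the events $\{\Lambda<3R/4\}$ and $\{\Lambda'>R/4\}$ have probabilities at most $32/R$ and $4/R$. Since $36/R\le1/4$, it follows that
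\[
\PP_p(I\ge R/2)\ge\frac3{4R}-\frac1{2R}=\frac1{4R}.
\]
Thus $\E_pI^2\ge R/16>50K$. This contradiction proves \eqref{special}.

For general $p$ we may assume $\ell(p)>r+R$, since otherwise $\pi(p)$ is $0$ or $1$. The function $\pi$ is $h$-harmonic in $\{\ell>r+R\}$. So $\pi(X_s)$ is continuous for $s<\tau'$, and by martingale convergence it tends to $\chi_O(X_{\tau'})$ as $s\uparrow\tau'$. If $\pi(p)\le1/R$, it takes the value $1/R$ before time $\tau'$ on almost every path with $X_{\tau'}\in O$. If $\pi(p)>1/R$, it does so on almost every path with $X_{\tau'}\notin O$. Hence this value is reached before $\tau'$ with probability at least $\min\{\pi(p),1-\pi(p)\}$. Apply the strong Markov property at the first such time, and use \eqref{special}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{osc}]
(A) Put $r_0=\log t$, and fix $p\ne y$ with $\ell(p)>r_0$. For $r_0<r\le\ell(p)$, the process $\varphi(X_{s\wedge\tau_r})$ is a bounded martingale. Let
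\[
v(r)=\E_p\big(\varphi(X_{\tau_r})-\varphi(p)\big)^2\le1.
\]
We first show that $v$ decays geometrically, by the argument familiar from Cheeger's inequality (see \cite{LS}).

Let $r>r_0$ and $r+R\le\ell(p)$. Let $c$ be a median of $\varphi(X_{\tau_{r+R}})$, and put
\[
Y=\varphi(X_{\tau_{r+R}})-c,\qquad
D=\sup_{\tau_{r+R}\le s\le\tau_r}|\varphi(X_s)-\varphi(X_{\tau_{r+R}})|.
\]
For $\theta>0$, Lemma \ref{crossing} with $O=\{\pm(\varphi-c)>\theta\}$ yields
\[
\PP_p(\pm Y>\theta)\le2R\,\PP_p(|Y\mp\theta|\le D).
\]
Multiply by $2\theta$, integrate, and add the two cases. We obtain
\[
\E_pY^2\le2R\,\E_p\int_{Y-D}^{Y+D}2|\theta|\,d\theta\le8R\,\E_p\big[D(|Y|+D)\big].
\]
By the Cauchy--Schwarz inequality, this implies $\E_pY^2\le(16R)^2\,\E_pD^2$. Now $v(r+R)\le\E_pY^2$, and Doob's inequality gives $\E_pD^2\le4(v(r)-v(r+R))$. Therefore
\[
v(r+R)\le\frac{(32R)^2}{1+(32R)^2}\,v(r).
\]
By iteration, $v(r)\le Ce^{-2\alpha(r-r_0)}$ for $r_0<r\le\ell(p)$, where $C$ and $\alpha>0$ depend only on $K$.

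In proving \eqref{oscineq} we may assume $\ell(p)>r_0+1$. Let $\tau$ be the first time at which $|\ell(X_s)-\ell(p)|=1$. Since $\tau\le\tau_{\ell(p)-1}$,
\[
\E_p\big(\varphi(X_\tau)-\varphi(p)\big)^2\le v(\ell(p)-1).
\]
Optional stopping for $g_y(X)$ shows that $\ell(X_\tau)=\ell(p)+1$ with probability $1/(e+1)$. Hence there is a point $p_1$ such that
\[
\ell(p_1)=\ell(p)+1,\qquad|\varphi(p_1)-\varphi(p)|\le C'e^{-\alpha(\ell(p)-r_0)}.
\]
Repeat this step from $p_1$, and so on. We get points $p_k$ with $\ell(p_k)=\ell(p)+k$, which forces $p_k\to y$. Summing the geometric series gives \eqref{oscineq}.

(B) Let $x,y,w$ be distinct, and put $s=\min\{g(x,y),g(y,w)\}$ and $t=8g(x,w)$. We may assume $s>t$. Let $\tau$ and $\tau'$ be the exit times from $\{g_y>t\}$ and $\{g_w>t/2\}$, respectively. The function
\[
\varphi(p)=\E_p\min\{1,\,2g_w(X_\tau)/t\}
\]
is $h$-harmonic in $\{g_y>t\}$, with values in $[0,1]$. Since $g_w(X)$ is a supermartingale, $\varphi(x)\le2g(x,w)/t=1/4$.

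By the symmetry of the Green's function of $\{g_w>t/2\}$,
\[
\E_w\,g_y(X_{\tau'})=\E_y\,g_w(X_{\tau'})=t/2.
\]
If $\tau'<\tau$, then $g_y(X_{\tau'})>t$. Hence $\PP_w(\tau'<\tau)\le1/2$. If $\tau\le\tau'$, then $g_w(X_\tau)\ge t/2$. It follows that $\varphi(w)\ge1/2$. Applying (A) at $x$ and at $w$, we get
\[
\tfrac14\le\varphi(w)-\varphi(x)\le2C_0(t/s)^\alpha.
\]
Thus $s\le8(8C_0)^{1/\alpha}g(x,w)$.
\end{proof}

\section{Pointwise estimates for $u_h$}\label{sec3}

Let $\Omega$ be a Ptolemy domain. In the three lemmas below we fix $z\in\dM$, use the notation \eqref{gdef} with $h=M(\cdot,z)$, and put $U=\mathcal M(\cdot,z)/h$. By Lemma \ref{quasi}, both \eqref{qm} and Theorem \ref{osc} are available. The constants $\alpha,C_0,C_1,\dots$ depend only on $\kappa$.

\begin{Lemma}\label{holder}
Let $x,y,w\in\Omega$ and $w\ne x$. If $g_x(y)>\kappa g_x(w)$, then
\begin{equation}\label{far}
|g(y,w)-g_x(w)|\le C_1\,g_x(w)\Big(\frac{g_x(w)}{g_x(y)}\Big)^\alpha.
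\end{equation}
If $0<\eps\le1$ and $g_x(y)\ge(1+\eps)g_x(w)$, then
\begin{equation}\label{near}
g(y,w)\le C_2\,\eps^{-1/\alpha}g_x(w).
\end{equation}
\end{Lemma}

\begin{proof}
Put $t=\kappa g(x,w)$. The set $\{g_x>t\}$ does not contain $w$, so $g_w$ is $h$-harmonic there. By \eqref{qm}, $g_w\le t$ on this set. Thus \eqref{oscineq}, with pole $x$ and $\varphi=g_w/t$, gives \eqref{far}.

For \eqref{near}, take $C_2=\max(\kappa,C_1^{1/\alpha})$. We may assume $g(y,w)>\kappa g(x,w)$. Then \eqref{far}, with $x$ and $w$ interchanged, gives $\eps\le C_1(g(x,w)/g(y,w))^\alpha$.
\end{proof}

\begin{Lemma}\label{chains}
Let $F:\Omega\to(0,\infty)$ and $b:\Omega\to[1,\infty)$ be Borel functions, and let $N\ge g$ be a Borel kernel. Suppose that
\begin{equation}\label{split}
g(y,w)\le b(y)b(w)F(w)+\Big(\frac{F(w)}{F(y)}\Big)^{1/2}N(y,w)
\end{equation}
whenever $F(y)>F(w)$. Let $\Pi$ be the measure on the disjoint union $\bigcup_{j\ge1}\Omega^j$ which is given on $\Omega^j$ by
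\[
d\Pi=(bF^{1/2})(y_1)\Big[\prod_{i=1}^{j-1}N(y_i,y_{i+1})\Big](bF^{1/2})(y_j)\,d\nu(y_1)\cdots d\nu(y_j),
\]
and let $W$ be its total mass. Then $1+\int FU\,d\nu\le e^W$.
\end{Lemma}

\begin{proof}
By the definition of $U$,
\begin{equation}\label{series}
\int FU\,d\nu=\sum_{j=1}^\infty\int_{\Omega^j}F(y_1)\prod_{i=1}^{j-1}g(y_i,y_{i+1})\,d\nu(y_1)\cdots d\nu(y_j).
\end{equation}
Given a chain $(y_1,\dots,y_j)$, call $i<j$ a \emph{record} if $F(y_i)>F(y_k)$ for all $k>i$. Estimate $g(y_i,y_{i+1})$ by \eqref{split} if $i$ is a record, and by $N(y_i,y_{i+1})$ if it is not. Expand the product. In each resulting term, cut the chain after every record at which the first summand of \eqref{split} was chosen. This divides the chain into blocks.

Since $b\ge1$, the term is at most the product, over its blocks $(y_a,\dots,y_d)$, of
\begin{equation}\label{block}
b(y_a)F(y_a)\,b(y_d)\prod_{a\le i<d}N(y_i,y_{i+1})
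\prod_{\substack{a\le i<d\\ i\text{ a record}}}\Big(\frac{F(y_{i+1})}{F(y_i)}\Big)^{1/2}.
\end{equation}
Put $\Phi_i=\max_{k\ge i}F(y_k)$. At a record, $F(y_{i+1})/F(y_i)\le\Phi_{i+1}/\Phi_i$. At any other $i<j$, we have $\Phi_{i+1}=\Phi_i$. Also $\Phi_d=F(y_d)$, because $d$ is a record or $d=j$. So the last product in \eqref{block} is at most
\[
(\Phi_d/\Phi_a)^{1/2}\le(F(y_d)/F(y_a))^{1/2}.
\]
Hence \eqref{block} is at most the density of $\Pi$ at the block.

The values of $F$ at the last points of successive blocks are strictly decreasing. Also, the sequence of blocks determines both the chain and the cuts. Therefore the terms with exactly $k$ blocks contribute to \eqref{series} at most the $\Pi^{\otimes k}$-measure of the set of $k$-tuples of blocks ordered in this way. The $k!$ permutations of this set are disjoint and have equal measure, so the contribution is at most $W^k/k!$. Now sum over $k\ge1$.
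\end{proof}

\begin{Lemma}\label{truncated}
There are $A,\gamma>0$, depending only on $\kappa$, with the following property. If $\lambda$ is a local form bound for $\omega$, $x\in\Omega$, $0<t<\infty$, and $F=\min(g_x,t)$, then
\begin{equation}\label{trunc}
1+\int FU\,d\nu\le\exp\Big(\int F\,\Psi(\lambda)\,d\nu\Big),
\end{equation}
where $\Psi$ is given by \eqref{Psi}.
\end{Lemma}

\begin{proof}
Put $\sigma=\nu/\lambda$. By \eqref{lfb}, the kernel $g$ defines an operator of norm at most $1$ on $L^2(\sigma)$. If $F(y),F(w)\ge s$, then $g(y,w)\ge s/\kappa$ by \eqref{qm}. Testing the operator on characteristic functions of subsets of $\{F\ge s\}$ of finite measure, we find that
\begin{equation}\label{testing}
\sigma(\{F\ge s\})\le\kappa/s,\qquad s>0.
\end{equation}

Define a symmetric kernel by
\[
Q(y,w)=\kappa^{1/2}g(y,w)+C_1\big(F(y)F(w)\big)^{1/2}e^{-\alpha|\log F(y)-\log F(w)|}.
\]
For the sets $E_k=\{e^k\le F<e^{k+1}\}$, $k\in\mathbb Z$, inequality \eqref{testing} gives $\int_{E_k}F\,d\sigma\le e\kappa$. So the second term of $Q$, restricted to $E_i\times E_k$, has operator norm at most $C_1\kappa\,e^{1+\alpha}e^{-\alpha|i-k|}$. By Young's inequality on $\mathbb Z$, the norm of $Q$ on $L^2(\sigma)$ is at most a constant $C_3$.

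Put
\[
\lambda_0=\frac1{2(2+C_3)},\qquad S=\{\lambda\le\lambda_0\},\qquad\eps(y)=\frac{1-\lambda(y)}4.
\]
Let $b=1$ on $S$ and $b=C_2\eps^{-1/\alpha}$ off $S$, and let
\[
N(y,w)=(1+\eps(y))(1+\eps(w))\,g(y,w)+\chi_S(y)\chi_S(w)\,Q(y,w).
\]

We check \eqref{split}. Let $F(y)>F(w)$, so that $F(w)=g_x(w)$ and $g_x(y)\ge F(y)$. Suppose first that $y,w\in S$. If $F(y)\le\kappa F(w)$, the term $\kappa^{1/2}g$ in $Q$ already gives \eqref{split}. If $F(y)>\kappa F(w)$, then by \eqref{far},
\[
g(y,w)\le F(w)+C_1F(w)\Big(\frac{F(w)}{F(y)}\Big)^\alpha
\le F(w)+\Big(\frac{F(w)}{F(y)}\Big)^{1/2}Q(y,w).
\]
Suppose next that one of the points $y,w$, call it $v$, is not in $S$. If $F(y)\le(1+\eps(v))F(w)$, the second summand in \eqref{split} is at least $g(y,w)$. Otherwise \eqref{near} gives $g(y,w)\le b(v)F(w)$, and the first summand suffices. Thus Lemma \ref{chains} applies.

It remains to estimate $W$. Let $\mathcal N$ be the bounded self-adjoint operator on $L^2(\sigma)$ with kernel $\lambda(y)^{1/2}N(y,w)\lambda(w)^{1/2}$, and let $\psi_0=b(\lambda F)^{1/2}$. Then $W=\sum_{j\ge0}\langle\mathcal N^j\psi_0,\psi_0\rangle$. The norm bounds for $g$ and $Q$ give
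\[
|\langle\mathcal N\psi,\psi\rangle|\le\int\theta\,\psi^2\,d\sigma,\qquad
\theta=\lambda\big((1+\eps)^2+C_3\chi_S\big),
\]
for all real $\psi\in L^2(\sigma)$. On $S$ we have $\theta\le\lambda/(2\lambda_0)\le1/2$, and hence $b^2/(1-\theta)\le1+\lambda/\lambda_0$. Off $S$ we have $\theta=(1-4\eps)(1+\eps)^2\le1-\eps$, and hence $b^2/(1-\theta)\le C_2^2\eps^{-1-2/\alpha}$. In particular $\|\mathcal N\|\le1$. With $\gamma=1+2/\alpha$ and $A=4^\gamma C_2^2/\lambda_0$, both cases give $b^2/(1-\theta)\le\Psi(\lambda)$. Therefore
\[
J:=\int\frac{\psi_0^2}{1-\theta}\,d\sigma\le\int F\,\Psi(\lambda)\,d\nu.
\]

We may assume $J<\infty$, so that $\psi_0\in L^2(\sigma)$. For $0<s<1$, let $\psi=\sum_{j\ge0}s^j\mathcal N^j\psi_0$. Then $\psi-s\mathcal N\psi=\psi_0$, and so
\[
\int(1-\theta)\psi^2\,d\sigma\le\langle\psi_0,\psi\rangle
\le J^{1/2}\Big(\int(1-\theta)\psi^2\,d\sigma\Big)^{1/2}.
\]
Hence $\langle\psi_0,\psi\rangle\le J$. Letting $s\uparrow1$ gives $W\le J$, which proves \eqref{trunc}.
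\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
We have $U(x)=1+\int g_xU\,d\nu$. So the upper bound in \eqref{bilateral} follows from \eqref{trunc} by monotone convergence as $t\to\infty$. Integration in $z$ gives \eqref{upper}.

For the lower bound we recall the argument behind \cite{GV}, Theorem 1.2. Let $h=M(\cdot,z)$ and $V=Th/h$; we may assume $V\not\equiv+\infty$. The inequality $T(h\chi_{\{V\le t\}})\le th$ holds on the relatively closed set $\{V\le t\}$. By the domination principle it holds everywhere, so $T(h\chi_{\{V>t\}})\ge h(V-t)_+$. Multiplying by $jt^{j-1}$ and integrating in $t$, we get
\[
T(hV^j)\ge\frac{hV^{j+1}}{j+1},\qquad j\ge1.
\]
By induction $T^jh\ge hV^j/j!$, and so $\mathcal M(\cdot,z)\ge he^V$. This argument makes no use of $\lambda$. The inequality in (B) follows by integration in $z$, since every solution dominates the minimal one.

Finally, let $u$ be a solution of \eqref{inteq}, and assume $\omega\ne0$, the other case being trivial. The measure $u\,\omega$ is locally finite, so $0<Tu<u<\infty$ holds $\omega$-a.e. Put $\lambda=Tu/u$ where $u<\infty$, and $\lambda=1/2$ elsewhere. Then
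\[
T_{\omega/\lambda}(Tu)=G(u\,\omega)=Tu.
\]
Schur's test gives $\|T_{\omega/\lambda}\|\le1$, so $\lambda$ is a local form bound.
\end{proof}

\section{Existence criteria for $u_h$}\label{sec4}

\begin{proof}[Proof of Theorem \ref{existence}]
The function $u_h$ is either superharmonic or identically $+\infty$. So a solution exists if and only if $\int_Bu_h\,dx<\infty$. By Theorem \ref{pointwise}(B), we may assume in both parts that $\omega$ has a local form bound $\lambda$. By Tonelli's theorem it is then enough to prove
\begin{equation}\label{averaged}
e^{M^*(m\omega)(z)}\le\frac1{|B|}\int_B\mathcal M(x,z)\,dx\le C\,e^{M^*(m\Psi(\lambda)\omega)(z)},
\end{equation}
with $C$ independent of $z\in\dM$.

Write $M_z=M(\cdot,z)$. The measure $|B|^{-1}M_z\,dx$ is a probability measure on $B$, and the integral of $V_\omega(\cdot,z)$ against it is $M^*(m\omega)(z)$. Hence the first inequality in \eqref{averaged} follows from \eqref{bilateral} and Jensen's inequality.

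For the second, put $m_t=\min\{G(x_0,\cdot),\,tM_z\}$. Since $M_z(x_0)=1$, inequality \eqref{trunc} with $x=x_0$ reads
\begin{equation}\label{mt}
1+\int_\Omega m_t\,\mathcal M(\cdot,z)\,d\omega\le e^{M^*(m_t\Psi(\lambda)\omega)(z)}.
\end{equation}
By Harnack's inequality, $c\le M_z\le1/c$ on $\overline B$, with $c>0$ independent of $z$. Choose $t=c\min_{\overline B}m$. Then $m_t\le m$ on $\overline B$. The same holds outside $\overline B$, where $m=G(x_0,\cdot)$.

In the other direction, $m\le C'M_z$ on $\overline B$, and hence on $\Omega$ by the domination principle. Since also $m\le G(x_0,\cdot)$, we get $m\le Cm_t$, with $C\ge1$ independent of $z$. Finally,
\[
\frac1{|B|}\int_B\mathcal M(x,z)\,dx=1+\int_\Omega m\,\mathcal M(\cdot,z)\,d\omega.
\]
So the second inequality in \eqref{averaged} follows from \eqref{mt}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{exact}]
Choose $\beta,s\in(0,1)$ with $\|T\|\le(1-s)\beta$.

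(A) Define $\lambda$ by $1/\lambda=1/\beta+s/\eta$. Then \eqref{lfb} holds, and $\lambda\le\min(\beta,\eta/s)$. Hence $\Psi(\lambda)\le1+C'\eta$. Since $M^*(m\eta\omega)$ is bounded, \eqref{suff} and \eqref{nec} are equivalent, and Theorem \ref{existence} applies.

(B) Choose $\eps\in(0,1)$ with $\Psi(\eps)\le C$, and then a compact set $E$ with $\|T_{\chi_{\Omega\setminus E}\,\omega}\|\le s\eps$. Define $\lambda$ by $1/\lambda=1/\beta+\eps^{-1}\chi_{\Omega\setminus E}$. This is a local form bound, and $\Psi(\lambda)\le C+\Psi(\beta)\chi_E$. By Harnack's inequality, $M^*(m\chi_E\,\omega)$ is bounded. Thus \eqref{suff} holds.
\end{proof}

\section{Necessity of the Ptolemy inequality}\label{sec5}

\begin{proof}[Proof of Theorem \ref{domains}]
Theorem \ref{pointwise} shows that (a) implies (b). Taking $\lambda\equiv1/2$ shows that (b) implies (c). Theorem \ref{osc}(B) and Lemma \ref{quasi}(ii) show that (d) implies (a).

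Assume (c), and fix a point $z_0$ in the support of $H^{x_0}$. Let $x$ and $\omega$ be as in (d). Apply \eqref{FVbound} to $\beta\omega$, and keep only the term $j=2$ of the series on the left. Since $f\ge0$ is arbitrary,
\[
\beta^2\,T^2M(\cdot,z)(x)\le M(x,z)\,e^{C\beta V_\omega(x,z)}
\]
for $H^{x_0}$-a.e. $z$. Both sides are continuous in $z$, because $q$ is bounded with compact support and $M$ is continuous on $\Omega\times\dM$. So the inequality holds at $z_0$. This gives (d), with $h=M(\cdot,z_0)$ and $K=\beta^{-2}e^{C\beta}$.

It remains to give the example. For $n\ge3$, let $\Omega=B(0,1)\setminus\Sigma$, where
\[
\Sigma=\{\xi\in\R^n:\xi_n=0\}\setminus\bigcup_{j\ge5}B(2^{-j}e_1,4^{-j}).
\]
Thus $\Omega$ consists of two half-balls joined through a sequence of holes. It is a John domain: the segment from any point of $\Omega$ to the nearer of $\pm e_n/2$ is a John curve with a uniform constant, and these two points are joined by a fixed curve through the largest hole.

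Inequality \eqref{ptolemy} is invariant under dilations. Dilate $\Omega$ by $2^k$, with $k$ large, and keep the notation $\Omega$, $\Sigma$, $G$. Put $r=2^{-k}$, and take
\[
x=e_1,\qquad w=e_1/2,\qquad y=e_n,\qquad v=-e_n.
\]
Then $x$ and $w$ are the centers of holes of radii $r$ and $r/4$. The constants below do not depend on $k$.

Comparison with the Green's function of the upper half of $B(0,4)$ gives $G(x+re_n/8,\,y)\ge cr$. By Harnack's inequality in $B(x,r/4)$, we get $G(x,y)\ge c'r$. The same argument applies to $G(y,w)$, $G(w,v)$ and $G(x,v)$. So the left side of \eqref{ptolemy} is at least $c''r^2$.

Next, let $u$ be harmonic in $\Omega\cap B(x,1/8)$, with $0\le u\le1$ and boundary values $0$ on $\Sigma$. Let $s$ be the supremum of $u$ on the hole centered at $x$. The maximum principle in each half of $B(x,1/8)$ gives
\[
u(\xi)\le C|\xi_n|+Cs\Big(\frac r{|\xi-x|}\Big)^{n-1},\qquad2r\le|\xi-x|\le\tfrac1{16}.
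\]
Fix $a\ge2$ with $Ca^{1-n}\le1/2$. The maximum principle in $\Omega\cap B(x,ar)$ then gives $s\le Car+s/2$, so $u(x)\le C'r$. The same reasoning applies at $w$. Since $G\le C$ on the product of $\Omega\cap B(x,1/8)$ and $\Omega\cap B(w,1/8)$, we can use this estimate in each variable. We obtain $G(x,w)\le Cr^2$.

Finally, $G(y,\cdot)$ is harmonic and bounded by $C$ in the lower half of $\Omega$, and its boundary values vanish off the holes. The $j$-th hole has center $d_je_1$ and radius $2^{-j}d_j$, where $d_j=2^{k-j}$. Comparison with the Poisson integral in the lower half-space gives
\[
G(y,v)\le C\sum_{j\ge5}2^{-j(n-1)}\frac{d_j^{\,n-1}}{(1+d_j)^n}.
\]
By dominated convergence, this tends to $0$ as $k\to\infty$. Hence $G(x,w)G(y,v)=o(r^2)$, and \eqref{ptolemy} fails for every $\kappa$.
\end{proof}

\begin{thebibliography}{Han2}

\bibitem[Aik]{Aik} H. Aikawa, \emph{Boundary Harnack principle and Martin boundary for a uniform domain}, J. Math. Soc. Japan \textbf{53} (2001), 119--145.

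\bibitem[DFP]{DFP} B. Devyver, M. Fraas, and Y. Pinchover, \emph{Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon}, J. Funct. Anal. \textbf{266} (2014), 4422--4489.

\bibitem[Doob]{Doob} J. L. Doob, \emph{Classical Potential Theory and Its Probabilistic Counterpart}, Springer, New York, 1984.

\bibitem[FNV]{FNV} M. Frazier, F. Nazarov, and I. E. Verbitsky, \emph{Global estimates for kernels of Neumann series and Green's functions}, J. London Math. Soc. \textbf{90} (2014), 903--918; arXiv:1403.3945.

\bibitem[FV]{FV} M. Frazier and I. E. Verbitsky, \emph{Positive solutions and harmonic measure for Schr\"odinger operators in uniform domains}, arXiv:2011.04083.

\bibitem[FV2]{FV2} M. Frazier and I. E. Verbitsky, \emph{Positive solutions to Schr\"odinger's equation and the exponential integrability of the balayage}, Ann. Inst. Fourier \textbf{67} (2017), 1393--1425; arXiv:1509.09005.

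\bibitem[GS]{GS} A. Graves-McCleary and L. Saloff-Coste, \emph{The boundary Harnack principle and the $3G$ principle in fractal-type spaces}, arXiv:2412.18671.

\bibitem[GV]{GV} A. Grigor'yan and I. E. Verbitsky, \emph{Pointwise estimates of solutions to nonlinear equations for nonlocal operators}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{20} (2020), 721--750.

\bibitem[Han1]{Han1} W. Hansen, \emph{Uniform boundary Harnack principle and generalized triangle property}, J. Funct. Anal. \textbf{226} (2005), 452--484.

\bibitem[Han2]{Han2} W. Hansen, \emph{H\"older continuity of harmonic functions for Hunt processes with Green function}, arXiv:1502.06514.

\bibitem[LS]{LS} G. F. Lawler and A. D. Sokal, \emph{Bounds on the $L^2$ spectrum for Markov chains and Markov processes: a generalization of Cheeger's inequality}, Trans. Amer. Math. Soc. \textbf{309} (1988), 557--580.

\end{thebibliography}

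\end{document}
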